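\documentclass[twocolumn,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\dis}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\tev}{\,\textrm{TeV}}
\newcommand{\gev}{\,\textrm{GeV}}
\newcommand{\ma}{m_{\tilde a}}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\Ya}{Y_{\tilde a}}
\newcommand{\Ga}{\Gamma_{\tilde a}}

\begin{document}

\title{\Large\bf Dark matter lifetime from heavy axino exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A TeV scale singlet chiral multiplet $N$ can be populated by heavy axino decay, as proposed by Huh and Kim. We show that the same couplings make its heavier member decay through a virtual axino, if the mass splitting exceeds the gluino mass. Eliminating the unknown coupling in favor of the abundance bounds the lifetime from above. For a decaying fermion of mass $m$ and thermally produced axinos, $\tau\le1.1\times10^{27}\,{\rm s}\,(F_a/10^{12}\gev)^4(5\tev/m)^4/(fI)$, where $f$ is its share of the dark matter and $I$ is an explicit phase space factor. The bound contains no grand unification scale, axino mass or reheating temperature. A second bound covers nonthermal axinos. The lifetime needed at the original benchmark is too long by two orders of magnitude. We give a renormalizable model in which axino exchange is the leading decay, so that the lifetime becomes calculable together with the abundance.
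\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Gamma-ray observations now probe TeV scale decaying dark matter (DDM) at lifetimes of $10^{28}$ s \cite{Cohen,Blanco,Kilic}. They disfavor the DDM interpretation of the cosmic-ray positron excess \cite{Cohen}, for which most supersymmetric DDM models were built. In those models the decay is usually due to a dimension 6 operator suppressed by a mass near the grand unified theory (GUT) scale \cite{Arv1,Arv2}. A null result can then be met by raising that mass. It is therefore useful to know when the production of dark matter (DM) forces a minimum decay rate.

Huh and Kim \cite{HK} added a singlet chiral multiplet, with fermion $N$ and scalar $\tilde N$, to the minimal supersymmetric standard model (MSSM). It is produced, along with the lightest neutralino $\chi$, in the decay of a heavy axino $\tilde a$ \cite{CKLS}. One GUT scale mass $M'$ is adjusted to the ratio of the $N$ and $\chi$ abundances, and a second one $M$ is adjusted to the lifetime. The two quantities are independent in that work.

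Links between production and decay are known elsewhere. Pospelov and Trott \cite{PT} noted that a transition between two super-weakly coupled states, at second order in their couplings, can have an observable rate. Arvanitaki {\it et al.}\ \cite{Arv1} obtained an effective dimension 6 decay of one axino to another from two dimension 5 vertices. Arcadi and Covi \cite{AC} combined relic density and decay constraints for a fermion with a charged scalar mediator. Recently, Krnjaic {\it et al.}\ \cite{Krnjaic} and Allen {\it et al.}\ \cite{Allen} related X-ray transition rates of light DM to freeze-in yields. In the models of Ref.~\cite{Krnjaic} the signal becomes unobservable once the mediator is heavy enough to decay to the DM pair. That is the regime of this paper. For the axino, we find that the mediator mass drops out of the relation between abundance and lifetime. We have not found this result, or the bound that follows from it, in the literature.

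We use only the two interactions that govern axino decay in Ref.~\cite{HK}. For Majorana spinors and a real component $\phi$ of $\tilde N$ they are \cite{CKKR}
\dis{
{\cal L}={}&-\phi\,\bar{\tilde a}\,\hat y\,N
+\frac{i\alpha_s}{16\pi F_a}\bar{\tilde a}\gamma_5[\gamma^\mu,\gamma^\nu]\tilde g^bG^b_{\mu\nu},\\
\hat y={}&yP_L+y^*P_R ,\label{eq:L}
}
where $F_a$ is the axion decay constant. Let $m$ be the mass of the DDM particle, and define
\begin{equation}
B=\frac{\Gamma(\tilde a\to N\phi)}{\Gamma(\tilde a\to g\tilde g)},\qquad
C=\frac{\alpha_s^2}{16\pi^3F_a^2}.\label{eq:BC}
\end{equation}
We will show that axino exchange gives the DDM a partial width
\begin{equation}
\Gamma=\kappa I\,\frac{BC^2m^5}{8\pi}.\label{eq:width}
\end{equation}
The phase space factor $I$ does not depend on $\ma$, and $\kappa\to1$ for large $\ma$. For fermionic DDM, $\kappa\ge1$ at {\it every} axino mass with the coupling of Ref.~\cite{HK}, and $\kappa\ge1/2$ with any Yukawa coupling.

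Suppose that the DDM made in axino decays is a fraction $f$ of the DM today. Let $\Ya$ be the number of decayed axinos per unit of final entropy. Then $f\xi\le mB\Ya$, where $\xi=4.37\times10^{-10}\gev$ is the DM mass per unit entropy for $\Omega h^2=0.12$ \cite{Planck}. Eliminating $B$ from Eq.~(\ref{eq:width}), we obtain our main result,
\begin{equation}
\tau\le\frac{2^{11}\pi^7}{\alpha_s^4}\,\frac{\Ya}{\kappa If\xi}\left(\frac{F_a}{m}\right)^4.\label{eq:main}
\end{equation}
Since $\Ya$ is itself bounded, so is the lifetime.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Models}

As in Ref.~\cite{HK}, we impose R-parity, a Peccei-Quinn (PQ) symmetry U(1)$_\Gamma$, and a parity $P$ under which the $N$ multiplet is odd. Equation~(\ref{eq:main}) does not depend on the origin of $y$. However, for $\Ya\sim10^{-4}$ the DM density allows only $B\lesssim10^{-9}$, so we first show how such a value can arise.

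In Ref.~\cite{HK}, a heavy Majorana field $n$ generates $W=NNXX/4M'$, where $X$ breaks the PQ symmetry. This term gives $y=\langle X\rangle/M'$, but it also gives $N$ the mass $\langle X\rangle^2/2M'$. For the values used there, $\langle X\rangle\sim F_a=4\times10^{11}\gev$ and $M'=2\times10^{15}\gev$, that mass is $4\times10^7\gev$. If $M'$ is raised to bring $m_N$ down to a TeV, then $y\sim2m_N/F_a$. Equation~(\ref{eq:y}) below then gives $B\sim(2\pi m_N/\alpha_s\ma)^2$, which is far too large.\footnote{The ratio in Eq.~(2) of Ref.~\cite{HK} lacks a factor $(F_a/\ma)^2$: the two widths scale as $y^2\ma$ and $\ma^3/F_a^2$.}

Both difficulties disappear if $n$ has a Dirac mass and $N$ is PQ neutral. With the charges of Table~\ref{tab:charges}, we take
\dis{
W={}&\lambda_Z Z(X_1X_2-v^2)+hX_1QQ^c\\
&+f'NnX_1+m_nnn^c+\tfrac12m_NN^2,\label{eq:W}
}
where $Q,Q^c$ are heavy quarks \cite{KSVZ}. The number $L_N$ is broken only by the TeV scale mass terms of the $N$ multiplet, and it forbids $Nn^cX_2$ and $ZN^2$. The axino mass comes from supersymmetry breaking \cite{ChunLukas} and is left free.

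\begin{table}[t]
\begin{center}
\begin{tabular}{c||c|cc|ccc|cc}
\hline\hline
&~$N$~&$n$&$n^c$&$X_1$&$X_2$&$Z$&$Q$&$Q^c$\\
\hline
$\Gamma$&$0$&$+1$&$-1$&$-1$&$+1$&$0$&$+\frac12$&$+\frac12$\\[0.2em]
$L_N$&$+1$&$-1$&$+1$&$0$&$0$&$0$&$0$&$0$\\[0.2em]
$P$&$-$&$-$&$-$&$+$&$+$&$+$&$+$&$+$\\
\hline
\end{tabular}
\end{center}
\caption{Charges of the fields in Eq.~(\ref{eq:W}). The MSSM fields are neutral under all three symmetries.}\label{tab:charges}
\end{table}

Integrating out the heavy pair sets $n=0$ and $n^c=-f'X_1N/m_n$. No superpotential is induced, and the K\"ahler potential becomes
\begin{equation}
K\supset N^\dagger N\left(1+\frac{X_1^\dagger X_1}{M_*^2}\right),\qquad M_*=\frac{m_n}{|f'|}.\label{eq:K}
\end{equation}
The canonical axion multiplet $A$ is defined by $X_{1,2}=v\,e^{\pm A/\sqrt2v}$, and $F_a=2v$. The redefinition $N\to N(1-vA/\sqrt2M_*^2)$ removes the terms of Eq.~(\ref{eq:K}) linear in $A$ and produces $W\supset-vm_NAN^2/\sqrt2M_*^2$. This is a coupling $y\tilde N\tilde aN$ with $|y|=m_NF_a/\sqrt2M_*^2$. For a heavy axino, Eq.~(\ref{eq:y}) then gives
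\begin{equation}
B\simeq\frac{\pi^2}{2\alpha_s^2}\,\frac{m_N^2}{\ma^2}\left(\frac{F_a}{M_*}\right)^4,\label{eq:Bmodel}
\end{equation}
which has the needed size for $F_a/M_*\sim10^{-3}$. Soft terms of the heavy fields may add a coupling to $\tilde N^*$. This would change $y$, and it is covered by the general form (\ref{eq:L}), to which we now return.

\vskip 0.3cm
{\it Lifetime of {\rm $N$}~}---
We work at leading order in $\alpha_s$ and $y$, and assume $\ma>m_N+m_\phi$. The product $C^2$ stands for one factor evaluated at $\ma$ and one at $m$. For numbers we use $\alpha_s=0.07$ in both. We write
\begin{equation}
r_i=\frac{m_i}{\ma}\quad(i=N,\phi,\tilde g),\qquad c=\frac{{\rm Re}\,y^2}{|y|^2}.
\end{equation}
When two degenerate real scalars are summed over in a final state, $|y|^2$ and ${\rm Re}\,y^2$ are replaced by their sums. The holomorphic coupling $y\tilde N\tilde aN$ has components $y/\sqrt2$ and $iy/\sqrt2$, and hence $c=0$.

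Consider an axino line of momentum $q$, with $s=q^2$, ending on a gluon of momentum $k$ and a gluino of momentum $k'$. Up to a phase the vertex is $(\alpha_s/4\pi F_a)\gamma_5\slashed k\slashed\epsilon^{\,*}$. The sum over colors and final spins gives $32(\alpha_s/4\pi F_a)^2(k\cdot k')\slashed k$. The gluino mass term drops out because $\slashed k\slashed k=0$. The two-body phase space is $(1-\mg^2/s)/8\pi$, and $k$ averages to $q(1-\mg^2/s)/2$. The final state therefore contributes $\varrho(s)\slashed q$, with
\begin{equation}
\varrho(s)=C\,\frac{(s-\mg^2)^3}{s^2}.
\end{equation}
On shell, $\Gamma(\tilde a\to g\tilde g)=\ma\varrho(\ma^2)=C\ma^3(1-r_{\tilde g}^2)^3$, in agreement with Ref.~\cite{CKLS}. The Yukawa coupling gives $\Gamma(\tilde a\to N\phi)=|y|^2\ma\Lambda D/16\pi$, where
\dis{
\Lambda&=\lambda^{1/2}(1,r_N^2,r_\phi^2),\\
D&=1+r_N^2-r_\phi^2+2cr_N,
}
and $\lambda(1,x,u)=(1-x-u)^2-4xu$. Thus
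\begin{equation}
|y|^2=16\pi BC\ma^2\,\frac{(1-r_{\tilde g}^2)^3}{\Lambda D}.\label{eq:y}
\end{equation}

Now join the two vertices by an axino propagator. Let $p$ be the momentum of the fermion $N$, and take the upper (lower) sign if it is incoming (outgoing). The squared amplitude, summed over spins and integrated over the $g\tilde g$ phase space, is
\begin{equation}
{\cal S}=\frac{\varrho(s)\,{\rm tr}\big[\slashed q(\slashed q+\ma)\hat y(\slashed p\pm m_N)\hat y(\slashed q+\ma)\big]}{(\ma^2-s)^2}.\label{eq:trace}
\end{equation}
We have $(\slashed q+\ma)\slashed q(\slashed q+\ma)=(\ma^2+s)\slashed q+2\ma s$, together with $\hat y\slashed p\hat y=|y|^2\slashed p$ and ${\rm tr}\,\hat y^2=4c|y|^2$. The trace is therefore
\[
4|y|^2\left[(\ma^2+s)\,p\cdot q\pm2c\,s\,\ma m_N\right].
\]
Inserting Eq.~(\ref{eq:y}), we find
\begin{align}
{\cal S}&=64\pi BC\,\varrho(s)\,(p\cdot q)\,R,\label{eq:S}\\
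R&=\frac{(1-r_{\tilde g}^2)^3\,(1+\sigma^2\pm2c\sigma w)}{\Lambda D\,(1-\sigma^2)^2},\label{eq:R}
\end{align}
where $\sigma=\sqrt s/\ma$ and $w=m_N\sqrt s/(p\cdot q)$. Both $p$ and $q$ are timelike, so $0\le w\le1$.

The factor $1/\ma^2$ from the propagator has canceled against the $\ma^2$ in Eq.~(\ref{eq:y}). A heavier axino decays faster to gluinos, so a larger $y$ is needed to make the same number of $N$ particles. All remaining dependence on $\ma$ is in $R$, and $R\to1$ as $\ma\to\infty$.

We treat the three cases of Ref.~\cite{HK}, with $V=\langle\tilde N\rangle$. Put $u=s/m^2$ and $z=\mg^2/m^2$. In the first two cases put $x=m'^2/m^2$, where $m'$ is the mass of the lighter member, and assume $m-m'>\mg$. Then
\begin{equation}
r_{\tilde g}\le\sigma\le\frac{m}{\ma}<1,\qquad \Lambda\le1-r_N^2-r_\phi^2 .\label{eq:ranges}
\end{equation}

\vskip 0.2cm
\underline{Case ({\it a}): $m=m_N>m_\phi$, $V=0$:}
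The decay is $N\to\phi g\tilde g$, with $2p\cdot q=m^2(1-x+u)$ and
\begin{equation}
d\Gamma=\frac1{2m}\,\frac{ds}{2\pi}\,\frac{\lambda^{1/2}(1,x,u)}{8\pi}\,\frac{{\cal S}}{2}.\label{eq:dG}
\end{equation}
This gives Eq.~(\ref{eq:width}) with
\begin{equation}
I_a=4\!\int_z^{(1-\sqrt x)^2}\!\!\!\!du\,\lambda^{1/2}(1,x,u)\,(1-x+u)\frac{(u-z)^3}{u^2}.\label{eq:Ia}
\end{equation}
Here $\kappa$ is the average of $R$ weighted by this positive integrand. Two useful limits are
\dis{
I_a(0,z)={}&1-8z+8z^3-z^4-12z^2\ln z,\\
I_a(x,0)={}&1+\tfrac{44}3x-12x^2-4x^3+\tfrac13x^4\\
&+4x(2+3x)\ln x .\label{eq:Ialim}
}
Since $\theta(u-z)(1-z/u)^3\ge1-3z/u$ and $\lambda^{1/2}(1,x,u)\,(1-x+u)\le1-u^2$, we also have
\begin{equation}
I_a(x,z)\ge I_a(x,0)-8z.\label{eq:Ialow}
\end{equation}

To bound $\kappa$ it is enough to bound $R$. The function $(1+\sigma^2)/(1-\sigma^2)^2$ increases with $\sigma$, so Eq.~(\ref{eq:ranges}) implies
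\begin{equation}
(1-r_{\tilde g}^2)^3\frac{1+\sigma^2}{(1-\sigma^2)^2}\ge1-r_{\tilde g}^4\ge1-r_N^4 .\label{eq:num}
\end{equation}
For $c=0$ we have $\Lambda D\le(1-r_\phi^2)^2-r_N^4\le1-r_N^4$, and hence $R\ge1$.

For general $c$, note that $D\ge(1-r_N)^2-r_\phi^2>0$. So $R$ is a ratio of linear functions of $c$ with no pole in $[-1,1]$, and its minimum lies at $c=\pm1$. At $c=1$, Eq.~(\ref{eq:num}) and $\Lambda D\le(1-r_N^2)(1+r_N)^2$ give
\[
R\ge\frac{1+r_N^2}{(1+r_N)^2}\ge\frac12 .
\]
At $c=-1$, we use $1+\sigma^2-2\sigma w\ge(1-\sigma)^2$ and $\Lambda D\le(1-r_N^2)(1-r_N)^2$ to obtain
\[
R\ge\frac{(1-r_{\tilde g}^2)^3}{(1+\sigma)^2(1-r_N^2)(1-r_N)^2}\ge\frac{(1-r_{\tilde g}^2)^3}{(1-r_N^2)^3}\ge1 .
\]
Thus $\kappa\ge1$ for the holomorphic coupling and $\kappa\ge1/2$ in general, at every allowed $\ma$.

\vskip 0.2cm
\underline{Case ({\it b}): $m=m_\phi>m_N$, $V=0$:}
The decay is $\phi\to Ng\tilde g$, and $B$, $c$ and $f$ refer to one real mass eigenstate. Now $2p\cdot q=m^2(1-x-u)$, and there is no spin average in Eq.~(\ref{eq:dG}). We obtain Eq.~(\ref{eq:width}) with
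\begin{equation}
I_b=8\!\int_z^{(1-\sqrt x)^2}\!\!\!\!du\,\lambda^{1/2}(1,x,u)\,(1-x-u)\frac{(u-z)^3}{u^2}.
\end{equation}
For a light fermion,
\dis{
I_b(0,z)=\tfrac23\big[&1-12z-36z^2+44z^3+3z^4\\
&-12z^2(3+2z)\ln z\big].
}
For any $c$,
\[
\frac{1+\sigma^2-2c\sigma w}{(1-\sigma^2)^2}\ge\frac1{(1+\sigma)^2}\ge\frac14,
\]
and $\Lambda D\le(1-r_N)(1+r_N)^3\le27/16$. Since $r_{\tilde g}^2\le z$, it follows that $\kappa\ge\frac4{27}(1-z)^3$, again at every $\ma$.

\vskip 0.2cm
\underline{Case ({\it c}): $m=m_N<m_{\tilde N}$, $V\ne0$:}
We take the holomorphic coupling, so that $c=0$ in $D$. The term $yV\tilde aN$ mixes $N$ with the axino, and $N\to g\tilde g$ is open for $m>\mg$. Equations~(\ref{eq:S}) and (\ref{eq:R}) apply with an extra factor $|V|^2$ and with $p=q$, $\sigma=r_N$, $w=1$. In the numerator of $R$, $c$ is replaced by $\cos[2\arg(yV)]$. The width $|V|^2{\cal S}/4m$ has the form (\ref{eq:width}) with $\kappa=R$ and
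\begin{equation}
I_c=128\pi^2\,\frac{|V|^2}{m^2}\,(1-z)^3 .
\end{equation}
Here $r_N<1/2$ and $\Lambda D\le(1-r_\phi^2)^2\le(1-r_N^2)^2$. Hence $\kappa\ge(1-r_N)/(1+r_N)\ge1/3$. If the scalars have also decayed to $N$ by today, the yield of $N$ and the right side of Eq.~(\ref{eq:main}) are doubled.

\vskip 0.2cm
Decays to other final states only shorten the lifetime. These include the leptonic modes of Ref.~\cite{HK}, so Eq.~(\ref{eq:main}) holds in that model for any $M$.

The rate can be reduced only by interference, which needs a further operator such as a local $\phi N\tilde gG$ vertex. Neither model generates one at this order, but its largest effect is easy to find in Case ($a$) for $x=z=0$ and $\ma\gg m$. The propagator factor is then $-(1/\ma+\slashed q/\ma^2)\hat y$, and the local vertex can replace $\hat y/\ma$ by an arbitrary $\zeta P_L+\zeta^*P_R$. Then ${\cal S}/4\varrho$ becomes
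\[
|\zeta|^2\,p\cdot q+\frac{2sm\,{\rm Re}(y\zeta)}{\ma^2}+\frac{|y|^2s\,p\cdot q}{\ma^4}.
\]
With the weight $u(1-u)du$ and $m=1$, the integrals of $p\cdot q$, $s$ and $s\,p\cdot q$ are $1/8$, $1/12$ and $1/15$. Minimizing over $\zeta$ leaves $\kappa=8(\frac1{15}-\frac1{18})m^2/\ma^2=4m^2/45\ma^2$. So even a tuned operator cannot make $N$ stable, though it would weaken the bound. We assume below that it is absent.

\vskip 0.3cm
{\it Axino yield~}---
It remains to bound $\Ya$. Define the decay temperature by $T_D=(90/\pi^2g_*)^{1/4}\sqrt{\Ga M_P}$, where $M_P$ is the reduced Planck mass. We take $T_D\ll\ma$, so that inverse decays are negligible. Thermal production cannot exceed the equilibrium yield \cite{RTW}, and entropy release only lowers it. With at least the 228.75 degrees of freedom of the MSSM at production,
\begin{equation}
\Ya\le\frac{135\,\zeta(3)}{4\pi^4\times228.75}=1.8\times10^{-3}.\label{eq:Yeq}
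\end{equation}
Equation~(\ref{eq:main}) then reads
\dis{
\tau\le{}&\frac{1.1\times10^{27}\,{\rm s}}{\kappa If}\left(\frac{\Ya}{1.8\times10^{-3}}\right)\\
&\times\left(\frac{F_a}{10^{12}\gev}\right)^4\left(\frac{5\tev}{m}\right)^4,\label{eq:thermal}
}
and the first bracket is at most one for any reheating temperature.

Axinos from inflaton or saxion decay need not obey Eq.~(\ref{eq:Yeq}), but they are limited by the entropy they release. Let $t=0$ be a time after which no axinos are made, and let ${\cal N}$ be their comoving number at that time. We assume only that the total pressure is nonnegative while they decay and that the decay products thermalize. Then $d(H^{-1})/dt\ge3/2$, so $H\le2/(3t)$. The radiation density is at most $3M_P^2H^2$, so
\begin{equation}
T(t)\le T_D\left(\frac{2}{3\Ga t}\right)^{1/2}.
\end{equation}
If $g_*$ varies, a lower bound on it should be used in $T_D$.

Neglecting the rare decays to $N$, each decay deposits at least $\ma-m_\chi$ in the plasma and adds at least $(\ma-m_\chi)/T(t)$ to the entropy. The mean of $\sqrt{\Ga t}$ over the decay times is $\sqrt\pi/2$ for axinos at rest, and time dilation increases it. The final entropy is therefore at least $\sqrt{3\pi/8}\,{\cal N}(\ma-m_\chi)/T_D$, which gives
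\begin{equation}
\Ya\le\sqrt{\frac8{3\pi}}\,\frac{T_D}{\ma-m_\chi}.\label{eq:Yent}
\end{equation}
The coefficient is $0.92$. It is close to the best possible, since the standard entropy calculation for a particle that dominates the universe \cite{ST} gives $\Ya\simeq0.70\,T_D/\ma$ in our notation. For $\Ga\simeq C\ma^3$, $m_\chi\ll\ma$ and $g_*=80$, axinos of any origin thus imply
\dis{
\tau\le{}&\frac{2.8\times10^{26}\,{\rm s}}{\kappa If}\left(\frac{\ma}{30\tev}\right)^{1/2}\\
&\times\left(\frac{F_a}{10^{12}\gev}\right)^3\left(\frac{5\tev}{m}\right)^4.\label{eq:nonthermal}
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with cosmic-ray and gamma-ray data}

The positron fit highlighted in Ref.~\cite{HK} is Case ($a$) with $m_N=6\tev$, $m_{\tilde N}=1\tev$ and the SPS1a spectrum \cite{SPS}, for which $\mg\simeq0.6\tev$. Equations~(\ref{eq:Ialim}) and (\ref{eq:Ialow}) give $I_a\ge0.48$, and we have $\kappa\ge1$. At $F_a=4\times10^{11}\gev$, Eq.~(\ref{eq:width}) yields
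\begin{equation}
\tau\le1.2\times10^{15}\,{\rm s}/B .
\end{equation}
For the production ratio $B\sim10^{-2}$ intended there, $N$ lives less than the age of the universe. Lowering $B$ to the least value that supplies the abundance is not enough, because Eq.~(\ref{eq:thermal}) still requires $\tau\le3\times10^{25}\,{\rm s}/f$. The fit assumes comparable $N$ and $\chi$ mass densities and needs $\tau\sim6\times10^{27}$ s. At $f=1/2$, the hadronic decay through the axino is at least a hundred times faster than the leptonic decay that was fitted.

We turn to gamma rays. The isotropic background gives lower limits $\tau_\gamma\sim(1\text{--}5)\times10^{28}$ s for a wide range of masses and two-body final states \cite{Blanco}. For three-quark final states the limits differ from the two-body ones by up to about a factor of two \cite{Kilic}. We have not computed the photon spectrum of the gluino cascade, so the following step is an estimate. Let $\epsilon$ be the fraction of $m$ released in standard model particles, and require $f\epsilon/\tau\lesssim1/\tau_\gamma$. For thermal axinos, Eq.~(\ref{eq:thermal}) gives
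\begin{equation}
F_a\gtrsim1.7\times10^{12}\gev\left(\frac m{5\tev}\right)\left(\frac{f^2\epsilon\,\kappa I\,\tau_\gamma}{10^{28}\,{\rm s}}\right)^{1/4}.\label{eq:Fa}
\end{equation}
The uncertain factors enter only through a fourth root. For $f$ of order one and a well open gluino channel, $F_a$ is pushed to the top of the conventional window $10^9$--$10^{12}\gev$ or beyond. Conversely, a measurement of the axion mass would set a minimum gamma-ray signal for given $f$ and spectrum.

In the model (\ref{eq:W}), the fields $n$ and $n^c$ do not couple to the MSSM, so they generate no direct decay operator at tree level. Take the gravitino and saxion heavier than the axino, and the squarks heavier than $N$. Equation~(\ref{eq:main}) is then an equality, up to electroweak and loop corrections.

As an example, let $F_a=10^{12}\gev$, $\ma=30\tev$, $m_N=5\tev\gg m_{\tilde N}$ and $\mg=2.5\tev$. Then $T_D\simeq15\gev$, well before nucleosynthesis, with $I_a=0.16$ and $\kappa\simeq1$. Take $\Ya=10^{-4}$, which corresponds to a reheating temperature $T_R\sim5\times10^9\gev$ \cite{BS,CKLS}. For $f=0.1$ we find
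\dis{
&B\simeq9\times10^{-11},\qquad M_*\simeq7.5\times10^{14}\gev,\\
&\tau\simeq4\times10^{27}\,{\rm s}.
}
Scattering through the operator (\ref{eq:K}) adds a yield of order $T_R^3M_P/g_*^{3/2}M_*^4\sim3\times10^{-16}$ or less, by dimensional analysis. This is small compared with $B\Ya\simeq9\times10^{-15}$, so axino decay is indeed the source of $N$. The effective lifetime $\tau/f\epsilon\simeq4\times10^{28}\,{\rm s}/\epsilon$ is near the present sensitivity. The remaining DM would be neutralinos and axions. Their densities, including neutralinos from gravitino decay, constrain further parameters \cite{CKLS} that we have not fitted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

If a heavy axino produces the multiplet $N$ and the gluino channel is open, axino exchange also makes it decay. We computed this width for the three cases of Ref.~\cite{HK} and showed that a heavier axino cannot suppress it at fixed branching ratio. The abundance and the lifetime, previously set by two independent GUT scale masses, are tied by Eq.~(\ref{eq:main}), which contains neither mass. The resulting bounds (\ref{eq:thermal}) and (\ref{eq:nonthermal}) cover thermal and nonthermal axinos. They rule out the lifetime assumed at the original benchmark and turn gamma-ray limits into a lower limit on $F_a$. In the model (\ref{eq:W}) the relation is an equality, and $F_a\sim10^{12}\gev$ with masses of a few TeV gives a lifetime in the $10^{27}$ s range.

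\end{document}
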